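# Linear Connections and Curvature on Fuzzy Symplectic Manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract:** Every metric on a closed symplectic manifold, of any signature, is obtained together with its Levi-Civita connection as the commutative limit of matrix geometries with exact torsion-free metric connections. Quasicommutative corrections are given to all orders. For regular sequences of positive matrix metrics the curvature never has the classical limit. On a Kähler manifold of complex dimension $m$ the mean scalar curvature falls short by at least $3mE_1/4$, where $E_1$ is the first Laplace eigenvalue, and only Einstein Hermitian symmetric spaces attain this bound. With indefinite matrix metrics the curvature can always be made to converge to the Riemann tensor.

## 1 Introduction and Motivation

If space-time has no points below some length, then gravity must be described by objects which make sense without them, and Riemannian geometry must reappear at large scales. Matrix algebras offer the simplest test of this idea. They carry a differential calculus based on derivations (Dubois-Violette *et al.* 1990) and a linear connection which is exactly metric and torsion-free (Madore *et al.* 1995). Madore (1996) proposed to induce connections on fuzzy manifolds from this one, and he wrote down the general form of their first-order corrections. His argument is formal, and it leaves open which metrics and connections occur in the limit.

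Later work has given partial answers. Madore (1997) treated small perturbations of the fuzzy sphere, and Lira Torres & Majid (2021) treated all the constant metrics on its three-dimensional calculus. If the module of 1-forms is required to have the classical rank, there are strong obstructions (Hawkins 2004). The construction of Beggs & Majid (2014) is of first order, constrains the metric and in general loses associativity at second order. The classical connection, covariant derivative or curvature can be encoded in matrices in other ways (Arnlind *et al.* 2012, Ishiki 2015, Hattori *et al.* 2026), but these do not use a bimodule connection on the matrix algebra. For certain invariant metrics on $SU_n$ the curvature is known to converge to that of a group of area-preserving diffeomorphisms (Modin & Perrot 2024, Ishida & Suri 2026).

We keep Madore's calculus and his definition of a connection, but we allow any constant metric in place of the Killing metric. We prove the following.

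1. Every metric on a closed symplectic manifold is a limit of such geometries. The connection converges in operator norm and has a complete asymptotic expansion (Theorem 1).
2. For positive matrix metrics the curvature falls short of the Riemann curvature by an explicit term (Theorem 2). This term never vanishes identically, and in the Kähler case it has a sharp lower bound (Theorem 3).
3. With indefinite matrix metrics the metric, the connection and the curvature can all be made to converge to their classical values (Theorem 4).

The rest of this section fixes the definitions. Section 2 contains the exact matrix formulae and Section 3 the commutative limit of the connection. The curvature is studied in Sections 4 and 5.

A linear connection on a calculus $(\Omega^*(\mathcal A),d)$ is a linear map $D:\Omega^1\to\Omega^1\otimes_{\mathcal A}\Omega^1$ which satisfies
$$
D(F\xi)=dF\otimes\xi+FD\xi,\qquad D(\xi F)=\sigma(\xi\otimes dF)+(D\xi)F \tag{1.1}
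$$
for a bimodule map $\sigma$ (Mourad 1995, Dubois-Violette & Michor 1996). It is torsion-free if its composition with the product of forms is $d$. It is metric if it preserves a given symmetric bimodule map $\Omega^1\otimes_{\mathcal A}\Omega^1\to\mathcal A$.

We need two classical identities. On a manifold with metric $g$ the Levi-Civita connection is determined by the Hessian, and
$$
2\nabla df_1(\nabla f_2,\nabla f_3)=\nabla f_2\,g(df_1,df_3)+\nabla f_3\,g(df_1,df_2)-\nabla f_1\,g(df_2,df_3). \tag{1.2}
$$
With $u=\nabla f$ and $v=\nabla h$, Mario's formula (Micheli *et al.* 2013, Section 2) states that the unnormalized sectional curvature is
$$
K_g(df,dh):=g(R(u,v)v,u)=Q_g(f,h)-\tfrac34|[u,v]|^2, \tag{1.3}
$$
where
$$
Q_g=\tfrac12\big(uu|v|^2+vv|u|^2-(uv+vu)g(u,v)\big)+\tfrac14\big(|d\,g(u,v)|^2-g(d|u|^2,d|v|^2)\big).
$$
Thus $Q_g$ is a polynomial in the contravariant metric $g^{-1}$, in $df$ and $dh$, and in their derivatives up to second order.

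A metric is nondegenerate and may have any signature unless it is called positive or Riemannian. The norm of a 2-form is $|\eta|^2=\sum_{i<j}\eta_{ij}^2$ in an orthonormal frame. Estimates on matrices refer to the operator norm unless another norm is named. The symbol $\|\cdot\|_s$ denotes the norm of the Sobolev space $H^s$.

## 2 Matrix Connections

Let $\mathfrak g$ be a Lie subalgebra of $su(n)$, with basis $\lambda_r$ and structure constants $C^t{}_{rs}$, and set $e_r=\mathrm{ad}\,\lambda_r$. The calculus is $\Omega^*=M_n\otimes\Lambda\mathfrak g^*$. The dual frame $\theta^r$ commutes with the algebra, and
$$
dF=e_rF\,\theta^r,\qquad d\theta^t=-\tfrac12C^t{}_{rs}\theta^r\theta^s .
$$
The enveloping matrix geometry of Madore (1996) is the case $\mathfrak g=su(n)$.

Since the frame is central, a metric has constant components. It is a nondegenerate real symmetric tensor $G=G^{rs}\lambda_r\otimes\lambda_s$. We regard it also as a map $\mathfrak g^*\to\mathfrak g$, and we write $|\cdot|^2$ for the inverse metric on $\mathfrak g$.

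As in Madore (1996), let $\sigma$ be the flip on the frame. Write $D\theta^t=-\Gamma^t{}_{rs}\theta^r\otimes\theta^s$. The two rules (1.1) force the $\Gamma^t{}_{rs}$ to be central. There is therefore exactly one torsion-free metric connection. With the upper index lowered to the last place, it is given by the Koszul formula
$$
2\Gamma_{rst}=C_{rst}-C_{str}+C_{trs}. \tag{2.1}
$$
Its coefficients, and the components $R^{pqrs}$ of its curvature, are those of the left-invariant metric $G$ on a Lie group with algebra $\mathfrak g$.

The induced geometry is obtained by contracting with differentials. We define
$$
\begin{aligned}
G(dF_1,dF_2)&=G^{rs}\,e_rF_1\,e_sF_2,\\
\Gamma(F_1,F_2,F_3)&=G^{rp}G^{sq}\,(DdF_1)_{rs}\,e_pF_2\,e_qF_3,\\
R(F_1,F_2,F_3,F_4)&=R^{pqrs}\,e_pF_1\,e_qF_2\,e_rF_3\,e_sF_4 .
\end{aligned} \tag{2.2}
$$
The second line is the matrix version of the left-hand side of (1.2), without the factor 2.

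Write $G=\sum_r\epsilon_r\lambda_r\otimes\lambda_r$ with $\epsilon_r=\pm1$. From (2.1),
$$
2(DdF)_{rs}=(e_re_s+e_se_r)F+\sum_t\epsilon_t(C_{str}-C_{trs})e_tF .
$$
On contraction the structure constants recombine into commutators, and
$$
\begin{aligned}
2\Gamma(F_1,F_2,F_3)=\sum_{r,s}\epsilon_r\epsilon_s\Big(&(e_re_s+e_se_r)F_1\;e_rF_2\;e_sF_3\\
&+e_rF_1\;[e_s,e_r]F_2\;e_sF_3+e_rF_1\;e_sF_2\;[e_s,e_r]F_3\Big).
\end{aligned} \tag{2.3}
$$
The right-hand side is a quadratic polynomial in $G$. Hence (2.3) holds for every decomposition $G=\sum\epsilon_r\lambda_r\otimes\lambda_r$, whether or not the $\lambda_r$ form a basis. From now on we allow such decompositions.

The curvature does involve the inverse of $G$. For $\alpha,\beta\in\mathfrak g^*$ set $u=G\alpha$ and $v=G\beta$. The formula of Arnold (1966; see Besse 1987, 7.30), which is algebraic and holds in any signature, reads
$$
K_G(\alpha,\beta)=P_G(\alpha,\beta)-\tfrac34|[u,v]|^2, \tag{2.4}
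$$
where
$$
P_G=-\tfrac12\beta([u,[u,v]])-\tfrac12\alpha([v,[v,u]])+G(U_{\alpha\beta},U_{\alpha\beta})-G(U_{\alpha\alpha},U_{\beta\beta})
$$
and $2U_{\alpha\beta}(w)=\beta([w,u])+\alpha([w,v])$. Here $P_G$ is a cubic polynomial in $G$.

There is a second useful form. Let $\rho$ be a state and let $F,H$ be hermitian. The expectation value of $dF$ is the real covector $\alpha_F(\lambda)=\rho([\lambda,F])$. It is the differential at the identity of the function $\tilde F(S)=\rho(SFS^{-1})$ on the subgroup of $SU_n$ with algebra $\mathfrak g$. The map $F\mapsto\tilde F$ sends $e_r$ to the left-invariant vector field $\lambda_r$. For positive $G$, Equation (1.3) on this group gives
$$
K_G(\alpha_F,\alpha_H)=Q_G(\tilde F,\tilde H)(1)-\tfrac34|Y|^2, \tag{2.5}
$$
where
$$
Y=[G\alpha_F,G\alpha_H]+G\zeta,\qquad
\zeta(\lambda)=\rho\big([G\alpha_F,[\lambda,H]]-[G\alpha_H,[\lambda,F]]\big). \tag{2.6}
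$$

## 3 Fuzzy Manifolds

Let $(V,\omega)$ be a closed connected symplectic manifold of dimension $2m$, with $[\omega]/2\pi$ integral. Any symplectic form can be perturbed and rescaled to satisfy this condition. Let $\mu$ be the Liouville measure of total mass one. We use the conventions
$$
\omega(X_p,\cdot)=-dp,\qquad \{p,f\}=X_pf=\omega(X_p,X_f).
$$
Hamiltonians are taken modulo constants and are represented by functions of mean zero.

We use the Berezin–Toeplitz quantization (Bordemann *et al.* 1994; for general $V$, Charles 2016, Section 1). For large $k$, and with $\hbar=1/k$, it provides positive unital linear maps $T:C^0(V)\to M_n$ with $n=O(k^m)$. For every $N$,
$$
T(f)T(h)=\sum_{j=0}^N\hbar^jT(B_j(f,h))+O\big(\hbar^{N+1}\|f\|_{C^{2N+2}}\|h\|_{C^{2N+2}}\big). \tag{3.1}
$$
Here $B_j$ is a bidifferential operator of order $2j$, with $B_0(f,h)=fh$ and $i(B_1(f,h)-B_1(h,f))=\{f,h\}$. The coherent states $\rho_x$, $x\in V$, and the trace satisfy
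$$
\rho_x(T(f))=f(x)+O(\varepsilon_k\|f\|_{C^1}),\qquad
n^{-1}\mathrm{tr}\,T(f)=\int f\,d\mu+O(\hbar\|f\|_{C^0}), \tag{3.2}
$$
with $\varepsilon_k\to0$. The first estimate is uniform in $f$ because $\rho_x\circ T$ is a probability measure and the unit ball of $C^1$ is precompact in $C^0$.

For real $p$ let $\lambda(p)\in su(n)$ be the traceless part of $i\hbar^{-1}T(p)$. Fix $l=m+30$; any larger integer would also do.

**Definition.** A sequence of matrix geometries $(\mathfrak g_k,G_k)$ is *regular with limit* $g$ if there are finite or countable decompositions
$$
G_k=\sum_r\epsilon_r\lambda_r\otimes\lambda_r,\qquad \lambda_r=\lambda(p_r)+\nu_r,
$$
with smooth $p_r$ which may depend on $k$, such that
$$
\sup_k\sum_rb_r^2<\infty,\qquad b_r=\|p_r\|_l+\hbar^{-l}\|\nu_r\|, \tag{3.3}
$$
and such that, with $X_r=X_{p_r}$,
$$
g_k^{-1}:=\sum_r\epsilon_rX_r\otimes X_r\to g^{-1}\quad\text{uniformly on }V. \tag{3.4}
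$$
The sequence is of *finite type* if $G_k=\sum_a\epsilon_a\lambda(p_a)\otimes\lambda(p_a)+O(\hbar^\infty)$ for a finite family $p_a$ independent of $k$.

Condition (3.3) says that the metric gives little weight to derivations which vary on the scale of the cut-off. It also makes the convergence in (3.4) hold in $C^2$. The tensor in (3.4) is, up to a conformal factor, the effective metric of matrix models (Steinacker 2011).

**Lemma 1.** *Every smooth symmetric contravariant 2-tensor on $V$ is a finite sum $\sum_a\epsilon_aX_{p_a}\otimes X_{p_a}$. If the tensor is positive definite, all $\epsilon_a$ can be taken to be $+1$.*

*Proof.* The form $\omega$ converts the statement into the same one for covariant tensors and sums $\sum\epsilon_a\,dp_a\otimes dp_a$. The positive case is the embedding theorem of Nash (1956). Any symmetric tensor is a difference of two positive ones. ∎

**Lemma 2.** *For smooth $f$ and $j\le3$,*
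$$
e_{r_1}\cdots e_{r_j}T(f)=T(X_{r_1}\cdots X_{r_j}f)+O(\hbar\,b_{r_1}\cdots b_{r_j}). \tag{3.5}
$$

*Proof.* Expand each commutator with $\lambda(p_r)$ by (3.1) with $N=3$. This leaves a remainder of order $\hbar^3$. At most two further commutators act on it, each of norm $O(\hbar^{-1}b_r)$. A term which contains a $\nu_r$ is of order $\hbar^{l-2}$. At most twenty derivatives of the $p_r$ occur, and these are controlled by $\|p_r\|_l$. ∎

We shall apply the lemma to sums of products in which each index occurs exactly twice. By (3.3) the errors in such a sum add up to $O(\hbar)$.

**Theorem 1.**

(a) *Along every regular sequence with limit $g$, and for all smooth $f_i$, one has in operator norm*
$$
\begin{aligned}
G_k(dT(f_1),dT(f_2))-T\big(g(df_1,df_2)\big)&\to0,\\
\Gamma_k(T(f_1),T(f_2),T(f_3))-T\big(\nabla df_1(\nabla f_2,\nabla f_3)\big)&\to0 .
\end{aligned} \tag{3.6}
$$

(b) *Every metric $g$ on $V$ is the limit of a sequence of finite type with $\mathfrak g_k=su(n)$. The $G_k$ can be taken positive if $g$ is Riemannian.*

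(c) *For a sequence of finite type the induced metric and connection have complete asymptotic expansions $\sum_j\hbar^jT(g_{(j)})$ and $\sum_j\hbar^jT(\Gamma_{(j)})$. The coefficients are multidifferential operators in the $f_i$.*

*Proof.* Insert (3.5) into (2.2) and (2.3), and multiply by means of (3.1). Up to $O(\hbar)$ one obtains $T$ of the same expressions with $X_r$ in place of $e_r$.

For the metric this expression is $g_k^{-1}(df_1,df_2)$. For the connection, substitute $g_k^{-1}(df,dh)=\sum\epsilon_rX_rf\,X_rh$ into the right-hand side of (1.2) and use the Leibniz rule. The second derivatives of $f_1$ give the first term of (2.3). Those of $f_2$ and $f_3$ pair off into the two commutators. Since $g_k^{-1}\to g^{-1}$ in $C^1$, this proves (a).

For (b), write $g^{-1}=\sum\epsilon_aX_a\otimes X_a$ by Lemma 1. Let $G_{\rm K}=\sum_j\nu_j\otimes\nu_j$, where the $\nu_j$ are a Hilbert–Schmidt orthonormal basis of $su(n)$, and set
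$$
G_k=\sum_a\epsilon_a\lambda(p_a)\otimes\lambda(p_a)+\delta_kG_{\rm K},\qquad 0<\delta_k<e^{-k}. \tag{3.7}
$$
This is nondegenerate for all but finitely many values of $\delta_k$, and it is positive if all $\epsilon_a=+1$.

For (c), the part of $G_k$ of order $\hbar^\infty$ contributes $O(\hbar^\infty)$ to (2.3). What remains is a finite sum, which (3.1) expands to every order. ∎

The corrections can be read off. In (2.3) one replaces the matrix product by $\sum\hbar^jB_j$ and $e_a$ by
$$
f\mapsto i\sum_{j\ge1}\hbar^{j-1}\big(B_j(p_a,f)-B_j(f,p_a)\big)=X_af+\hbar Z_af+\cdots .
$$
Each classical monomial $a_1a_2a_3$ in (2.3) then contributes
$$
B_1(a_1,a_2)\,a_3+B_1(a_1a_2,a_3)+(\text{terms with one }X_a\text{ replaced by }Z_a) \tag{3.8}
$$
at first order. For real functions $Z_af$ is real and $\mathrm{Im}\,B_1=-\frac12\{\cdot,\cdot\}$. The imaginary part of (3.8) is therefore
$$
-\tfrac12\big(\{a_1,a_2\}a_3+\{a_1,a_3\}a_2+\{a_2,a_3\}a_1\big),
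$$
which does not depend on the choice of quantization.

The fuzzy sphere (Madore 1992) corresponds to the three coordinate functions of the round sphere. On the torus, the four functions $\cos x,\sin x,\cos y,\sin y$ give a flat Riemannian metric if all signs are positive. With the signs $(+,+,-,-)$ they give a flat Lorentz metric. The restriction to euclidean signature noted by Madore (1996) is thus a feature of the Killing metric.

## 4 The Curvature Deficit

In this section $G_k$ is a regular sequence of positive metrics, with Riemannian limit $g$. For real $f,h$ we set $F=T(f)$ and $H=T(h)$. We define the sectional curvature of the matrix geometry at $x\in V$ by
$$
K_k(x;f,h)=K_{G_k}(\alpha_F,\alpha_H),\qquad \rho=\rho_x. \tag{4.1}
$$
This is the curvature tensor evaluated on the expectation values of $dF$ and $dH$ in a coherent state.

By (3.3) the kernels $\kappa_k=\sum\epsilon_rp_r\otimes p_r$ are bounded in the trace norm over $H^l$. The embedding $H^l\subset H^{l-1}$ is compact, so a subsequence converges in the trace norm over $H^{l-1}$ to a kernel $\kappa$.

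For a smooth real function $\ell$ of mean zero, write $\ell(p)=\int\ell p\,d\mu$ and define a covector on $\mathfrak g_k$ by
$$
\phi_\ell(\lambda)=-i\hbar\,n^{-1}\mathrm{tr}\,(T(\ell)\lambda).
$$
From (3.1) and (3.2),
$$
\phi_\ell(\lambda_r)=\ell(p_r)+O(\hbar b_r),\qquad
\phi_\ell([\lambda_r,\lambda_s])=\ell(\{p_r,p_s\})+O(\hbar b_rb_s). \tag{4.2}
$$
Hence $\kappa(\ell,\ell)=\lim G_k(\phi_\ell,\phi_\ell)\ge0$. By the spectral theorem,
$$
\kappa=\sum_ap_a\otimes p_a,\qquad \sum_a\|p_a\|_{l-1}^2<\infty,\qquad \sum_aX_a\otimes X_a=g^{-1}. \tag{4.3}
$$
The kernel defines a norm, possibly infinite, by
$$
\|p\|_\kappa^2=\sup_\ell\big(2\ell(p)-\kappa(\ell,\ell)\big). \tag{4.4}
$$
By density, $\ell$ may be taken in any space $H^{-s}$ on which both terms are continuous.

Set $\xi^a=g(X_a,\cdot)$. We introduce a 2-form on $V$ whose values are Hamiltonians:
$$
\Phi(u,v)=\sum_ad\xi^a(u,v)\,p_a+\tfrac12\sum_{a,b}(\xi^a\wedge\xi^b)(u,v)\,\{p_a,p_b\}. \tag{4.5}
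$$
It plays the role of the tensor of O'Neill (1966) for the projection of the Hamiltonian group onto $V$. The idea of comparing a group with its quotient through (1.3) is due to Micheli *et al.* (2013).

**Theorem 2.** *If $\kappa_k\to\kappa$, then at every point $x$*
$$
\limsup_kK_k(x;f,h)\le K_g(df,dh)-\tfrac34\|\Phi(\nabla f,\nabla h)\|_\kappa^2 . \tag{4.6}
$$
*For every Riemannian $g$ there is a regular positive sequence with $\mathfrak g_k=su(n)$ for which the right-hand side is finite and is the limit of $K_k$.*

*Proof.* The first term of (2.5) is a sum of products of the numbers $\rho_x(e_{r_1}\cdots e_{r_j}F)$ and $\rho_x(e_{r_1}\cdots e_{r_j}H)$ with $j\le3$, in which each index occurs twice. By Lemma 2 and (3.2) it converges to $Q_g(f,h)(x)$, uniformly in $x$.

Put $u=\nabla f$, $v=\nabla h$ and $w=[u,v](x)$, and let $Y_k$ be the element (2.6). By (3.5) and (4.2), $\phi_\ell(Y_k)\to\ell(y)$, where $y$ is the Hamiltonian
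$$
y=\sum_{a,b}\xi^a(u)\xi^b(v)\{p_a,p_b\}+\sum_b\big(u\,\xi^b(v)-v\,\xi^b(u)\big)p_b
=\Phi(u,v)+\sum_b\xi^b(w)p_b .
$$
All coefficients here are evaluated at $x$. Since $G_k$ is positive,
$$
|Y_k|^2\ge2\phi_\ell(Y_k)-G_k(\phi_\ell,\phi_\ell).
$$
Taking the limit and then the supremum over $\ell$ gives $\liminf|Y_k|^2\ge\|y\|_\kappa^2$.

Now $u=\sum\xi^a(u)X_a$, and similarly for $v$. The first expression for $y$ therefore shows that $X_y(x)=w$. The second then shows that the Hamiltonian vector field of $\Phi(u,v)$ vanishes at $x$. In (4.4), translate $\ell$ by the distribution $p\mapsto g(w,X_p(x))$. This gives
$$
\|y\|_\kappa^2=|w|^2+\|\Phi(u,v)\|_\kappa^2 .
$$
Comparison of (2.5) with (1.3) proves (4.6).

It remains to construct a sequence with $\limsup|Y_k|\le\|y\|_\kappa<\infty$. Let $\Delta$ be the operator on $L^2(\mu)$ with quadratic form $\int|dp|^2d\mu$. Let $\varphi_j$ be its normalized nonconstant eigenfunctions, with eigenvalues $0<E_1\le E_2\le\cdots$. Set
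$$
M=l+m,\qquad N=M+m+2,\qquad s=l+2N .
$$
The tensor $\sum E_j^{-s}X_{\varphi_j}\otimes X_{\varphi_j}$ is smooth. Indeed, it is the restriction to the diagonal of the kernel of a pseudodifferential operator of order $2-2s<-2m$. For small $c>0$, Lemma 1 therefore provides finitely many $p_a$ such that
$$
\kappa=\sum_ap_a\otimes p_a+c^2\sum_jE_j^{-s}\varphi_j\otimes\varphi_j
$$
induces $g^{-1}$. Define
$$
G_k=(\lambda\otimes\lambda)(\kappa)+\hbar^{2M}G_{\rm K}.
$$
This sequence is positive. It is regular by Weyl's law and because $n^2=O(\hbar^{-2m})$. From the dual description of the norms we have
$$
|\lambda(p)|\le\|p\|_\kappa\le C\|p\|_s,\qquad |\nu|\le\hbar^{-M}\|\nu\|_{\rm HS}. \tag{4.7}
$$

By Lemma 2 the distributions $\alpha_F\circ\lambda$, $\alpha_H\circ\lambda$ and $\zeta\circ\lambda$ converge in $H^{-l}$. The kernel $\kappa$ maps $H^{-l}$ continuously into $H^{2s-l}=H^{s+2N}$. Each of $G_k\alpha_F$, $G_k\alpha_H$ and $G_k\zeta$ is thus $\lambda$ of a sequence which converges in $H^{s+2N}$, plus a remainder. The Hilbert–Schmidt norm of this remainder is $O(\hbar^{2M})$ in the first two cases and $O(\hbar^{2M-1})$ in the third.

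Expand the commutator in (2.6) by (3.1) to order $N$. The result is $Y_k=\lambda(y_k)+\nu$, where $y_k\to y$ in $H^s$ and
$$
\|\nu\|_{\rm HS}=O(\hbar^{2M-1})+O(\hbar^{N-1-m/2})=o(\hbar^M).
$$
The required bound follows from (4.7). ∎

We now show that the last term of (4.6) cannot be small. Let $x^i$ be the coordinates of any isometric embedding of $(V,g)$ in a euclidean space. The scalar curvature is $s_g=\sum_{i,j}K_g(dx^i,dx^j)$. We define its matrix counterpart and the mean deficit by
$$
s_k(x)=\sum_{i,j}K_k(x;x^i,x^j),\qquad
\mathcal D=\liminf_k\int(s_g-s_k)\,d\mu .
$$
For a 2-form $\eta$, define $\mathrm{tr}_\omega\eta$ by $(\mathrm{tr}_\omega\eta)\,\omega^m=m\,\eta\wedge\omega^{m-1}$. Let $\varpi$ be the 2-form such that $\langle\varpi,\eta\rangle=\mathrm{tr}_\omega\eta$, and set
$$
c(g,\omega)=m^{-2}\,\sup_V|\varpi|^2\int|\omega|^2d\mu .
$$
This constant equals 1 if $g$ is compatible with $\omega$. As above, $E_1$ is the first nonzero eigenvalue of $\Delta$.

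**Theorem 3.** *Let $G_k$ be any regular sequence of positive metrics with limit $g$.*

(a) *One has $\mathcal D\ge 3E_1/(4c(g,\omega))>0$.*

(b) *If $g$ is a Kähler metric with Kähler form $\omega$, then*
$$
\mathcal D\ge\tfrac34\,mE_1 . \tag{4.8}
$$

(c) *If equality holds in (4.8), then $(V,g)$ is an Einstein Hermitian symmetric space of compact type. On every such space equality is attained with the holomorphic quantization.*

*Proof.* Pass to a subsequence which realizes the lower limit and along which $\kappa_k\to\kappa$. Let $\psi$ be a linear map from Hamiltonians to 2-forms which is continuous from $H^{l-2}$ to $C^0$. Define
$$
\begin{aligned}
\mathcal B(\psi)&=\int\Big(\sum_a\langle d\xi^a,\psi(p_a)\rangle+\tfrac12\sum_{a,b}\langle\xi^a\wedge\xi^b,\psi(\{p_a,p_b\})\rangle\Big)d\mu,\\
\mathcal Q(\psi)&=\sum_a\int|\psi(p_a)|^2d\mu .
\end{aligned}
$$
Apply (4.6) to the pair $x^i,x^j$. Bound the norm (4.4) from below by choosing $\ell(p)=\psi(p)(\nabla x^i,\nabla x^j)(x)$, and sum over $i$ and $j$. By (2.5) the $s_k$ are uniformly bounded above, so Fatou's lemma applies. We obtain
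$$
\mathcal D\ge\tfrac32\big(2\mathcal B(\psi)-\mathcal Q(\psi)\big). \tag{4.9}
$$

(a) The last equation of (4.3) gives
$$
\sum_adp_a\wedge\xi^a=2\omega,\qquad
\tfrac12\sum_{a,b}\{p_a,p_b\}\,\xi^a\wedge\xi^b=\omega,\qquad
\sum_a|dp_a|^2=\sum_{a,b}\{p_a,p_b\}^2=2|\omega|^2 .
$$
Take $\psi(p)=-p\,\varpi$. Stokes' theorem gives $\mathcal B(\psi)=2m-m=m$. Following Reilly (1977), we apply the Poincaré inequality to each $p_a$:
$$
\sum_a\|p_a\|_{L^2}^2\le\frac2{E_1}\int|\omega|^2d\mu . \tag{4.10}
$$
Hence $\mathcal Q(\psi)\le2m^2c(g,\omega)/E_1$. Optimizing (4.9) over the multiples of $\psi$ proves (a).

(b) Now $X_a=J\nabla p_a$, and $\xi^a=d^cp_a$ with $d^cp=-dp\circ J$. Also $|\omega|^2=m$ and $\mathrm{tr}_\omega dd^cp=-\Delta p$. The relation (4.3) becomes $\sum dp_a\otimes dp_a=g$. It follows that
$$
\sum_a\nabla dp_a\otimes dp_a=0, \tag{4.11}
$$
because this tensor is symmetric in its first two arguments and antisymmetric in its last two.

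If $\chi$ is a real form of type $(1,1)$, $\eta$ is any real 2-form and $m\ge2$, then
$$
m(m-1)\,\eta\wedge\chi\wedge\omega^{m-2}=\big(\mathrm{tr}_\omega\eta\;\mathrm{tr}_\omega\chi-\langle\eta,\chi\rangle\big)\,\omega^m .
$$
When $\chi$ is exact and $\eta$ is closed, we deduce that
$$
\int\langle\eta,\chi\rangle\,d\mu=\int\mathrm{tr}_\omega\eta\;\mathrm{tr}_\omega\chi\,d\mu . \tag{4.12}
$$
For $m=1$ this holds trivially.

The form $\xi^a\wedge\xi^b$ need not be closed. However, it has the same $(1,1)$ part as the closed form $dp_a\wedge dp_b$, whose trace is $\{p_a,p_b\}$. Take
$$
\psi(p)=dd^c\Delta^{-1}Ap,\qquad A=t+\tau\Delta,
$$
with $t$ and $\tau$ real. Then (4.12) applies to every term of $\mathcal B$ and $\mathcal Q$, and
$$
\mathcal B=\sum_a\int\Delta p_a\,Ap_a\,d\mu-\tfrac12\sum_{a,b}\int\{p_a,p_b\}\,A\{p_a,p_b\}\,d\mu,\qquad
\mathcal Q=\sum_a\|Ap_a\|_{L^2}^2 .
$$
The coefficient of $t$ in $\mathcal B$ is $2m-m=m$. For the coefficient of $\tau$, note that (4.11) gives $\sum_{a,b}|d\{p_a,p_b\}|^2=2\sum_a|\nabla dp_a|^2$. Bochner's formula gives
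$$
\sum_a\|\nabla dp_a\|_{L^2}^2=\sum_a\|\Delta p_a\|_{L^2}^2-\bar s,\qquad \bar s=\int s_g\,d\mu . \tag{4.13}
$$
So the coefficient of $\tau$ is $\bar s$, and (4.9) becomes
$$
\tfrac23\mathcal D\ge2mt+2\bar s\tau-t^2\sum_a\|p_a\|_{L^2}^2-4mt\tau-\tau^2\sum_a\|\Delta p_a\|_{L^2}^2 . \tag{4.14}
$$
At $t=E_1/2$ and $\tau=0$ the right-hand side is at least $mE_1/2$, by (4.10). This proves (4.8).

(c) Suppose that equality holds. Then (4.10) is an equality, so $\Delta p_a=E_1p_a$ for every $a$. Moreover, the right-hand side of (4.14) has its maximum at $(t,\tau)=(E_1/2,0)$. Its derivative in $\tau$ vanishes there, which gives $\bar s=mE_1$.

For a divergence-free field $X$ one has the integral formula
$$
\tfrac12\int|\mathcal L_Xg|^2d\mu=\int\big(|\nabla X|^2-\mathrm{Ric}(X,X)\big)d\mu .
$$
Summing over the $X_a$ and using (4.13), we find
$$
\tfrac12\sum_a\int|\mathcal L_{X_a}g|^2d\mu=\sum_a\|\Delta p_a\|_{L^2}^2-2\bar s=2mE_1-2mE_1=0 .
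$$
Every $X_a$ is therefore a Killing field.

For $u\in T_xV$ the Killing field $\sum_a\xi^a(u)X_a$ has the value $u$ at $x$. By (4.11) its covariant derivative vanishes there. It preserves the curvature tensor, so $\nabla_uR=0$, and $V$ is locally symmetric.

The Hodge Laplacian acts on a Killing 1-form as $2\,\mathrm{Ric}$, and it acts on $\xi^a=d^cp_a$ as $E_1$. Since the $X_a$ span every tangent space, $\mathrm{Ric}=\frac12E_1g$. A compact Kähler manifold with positive Ricci curvature is simply connected (Kobayashi 1961). Thus $V$ is an Einstein Hermitian symmetric space of compact type.

Conversely, let $V$ be such a space and let $\mathfrak u$ be the Lie algebra of Hamiltonians of its Killing fields. By the theorem of Lichnerowicz and Matsushima (Besse 1987, Chapter 11), $\mathfrak u$ is the first eigenspace of $\Delta$ and $s_g=mE_1$. Choose a basis $p_a$ of $\mathfrak u$ which is orthonormal for the invariant scalar product that induces $g$.

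The formula of Tuynman (1987) states that the generator of $p\in\mathfrak u$ on holomorphic sections is $\lambda(p+c_0\hbar\Delta p)$, where $c_0$ is a numerical constant. The matrices $\lambda_a=(1+c_0\hbar E_1)\lambda(p_a)$ therefore span a copy of $\mathfrak u$. On it $G_k=\sum\lambda_a\otimes\lambda_a$ is a regular sequence of bi-invariant metrics, so
$$
K_k=\tfrac14|[G_k\alpha_F,G_k\alpha_H]|^2 .
$$
The two arguments converge, uniformly in $x$, to the infinitesimal transvections at $x$ with values $\nabla f$ and $\nabla h$. On a symmetric space of compact type, $K_g$ is the squared norm of their bracket. Hence $K_k\to\frac14K_g$ and $\mathcal D=\frac34mE_1$. ∎

Let $V$ be a surface with area form $\omega$. Then $s_k/2$ plays the role of the Gauss curvature, and (4.8) reads
$$
\limsup_k\int_V\tfrac12s_k\,\omega\le2\pi\chi(V)-\tfrac38E_1\,\mathrm{Area}(V). \tag{4.15}
$$
The Gauss–Bonnet formula therefore fails for every regular positive sequence. In particular, a fuzzy torus has negative total curvature in the limit. The standard fuzzy sphere has one quarter of the classical sectional curvature, because its frame is really a frame on the Hopf bundle (Madore 1997). Equation (4.15) shows that, for the round metric, no other regular positive sequence comes closer to the classical total curvature.

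## 5 Indefinite Metrics

Positivity was used in Section 4 to bound $|Y|^2$ from below. Without it, the last term of (2.4) can be prescribed by an arbitrarily small change of $G$.

**Lemma 3.** *Let $\lambda_1,\dots,\lambda_L\in su(n)$, with $n$ large compared with $L$. Suppose that the $\lambda_a$ and the commutators $[\lambda_a,\lambda_b]$, $a<b$, are linearly independent. Let $G_0=\sum\epsilon_a\lambda_a\otimes\lambda_a$ and let $q_{ab}$ be real numbers. Then there are metrics $G_\delta$ on $su(n)$ which tend to $G_0$ as $\delta\to0$ and satisfy*
$$
K_{G_\delta}(\alpha,\beta)\to P_{G_0}(\alpha,\beta)-\tfrac34\sum_{a<b}q_{ab}\big(\alpha(\lambda_a)\beta(\lambda_b)-\alpha(\lambda_b)\beta(\lambda_a)\big)^2 . \tag{5.1}
$$

*Proof.* Write $I$ for a pair $a<b$, and set $w_I=[\lambda_a,\lambda_b]$. Let $\mathcal E$ and $\mathcal W$ be the spans of the $\lambda_a$ and of the $w_I$. In this paragraph orthogonality refers to the Killing form. Choose nonzero elements $z_I$ one after another. Each is to be orthogonal to $\mathcal E+\mathcal W+[\mathcal E,\mathcal W]$, and to $z_J$ and $[\mathcal E,z_J]$ for all earlier $J$. The number of conditions is bounded in terms of $L$, so this is possible for large $n$. Since $\mathrm{ad}\,\lambda_a$ is antisymmetric, the span $\mathcal Z$ of the $z_I$ is orthogonal to all of $[\mathcal E,\mathcal Z]$. Let $\mathcal C$ be the orthogonal complement of $\mathcal E+\mathcal W+\mathcal Z$, with a basis $c_j$. Then
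$$
[\mathcal E,\mathcal W+\mathcal Z]\subset\mathcal E+\mathcal W+\mathcal C . \tag{5.2}
$$

Define
$$
G_\delta=G_0+\delta^3\sum_I(w_I\otimes z_I+z_I\otimes w_I)-\delta^6\sum_Iq_I\,z_I\otimes z_I+\delta^4\sum_jc_j\otimes c_j .
$$
The only nonzero products in the inverse metric are
$$
\langle\lambda_a,\lambda_a\rangle=\epsilon_a,\qquad
\langle w_I,w_I\rangle=q_I,\qquad
\langle w_I,z_I\rangle=\delta^{-3},\qquad
\langle c_j,c_j\rangle=\delta^{-4}.
$$
We have
$$
[G_\delta\alpha,G_\delta\beta]=y_0+\delta^3y_1+O(\delta^4),
$$
where $y_0=[G_0\alpha,G_0\beta]\in\mathcal W$ and $y_1\in[\mathcal E,\mathcal W+\mathcal Z]$. By (5.2), $y_1$ has no component in $\mathcal Z$. The product of $y_0$ with the correction terms is therefore $O(\delta)$, and the square of the correction terms is $O(\delta^2)$. Hence the square of the bracket tends to $\langle y_0,y_0\rangle$, which is the sum in (5.1). Since $P_G$ is a polynomial in $G$, the lemma follows from (2.4). ∎

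An algebraic curvature tensor is a tensor with the algebraic symmetries of the Riemann tensor. Its sectional form $\mathcal R(\alpha,\beta,\beta,\alpha)$ determines it by polarization. These sectional forms are exactly the quadratic forms in $\alpha\wedge\beta$.

**Theorem 4.** *Let $g$ be a metric of any signature on $V$ and let $R_g$ be its Riemann tensor. There is a sequence of finite type with $\mathfrak g_k=su(n)$ and limit $g$ such that, in addition to (3.6),*
$$
R_k(T(f_1),\dots,T(f_4))=T\big(R_g(df_1,\dots,df_4)\big)+O(\hbar) \tag{5.3}
$$
*in operator norm, and $K_k(x;f,h)\to K_g(df,dh)(x)$. The left-hand side of (5.3) has a complete asymptotic expansion. The same statements hold with $R_g$ replaced by any smooth field $\mathcal R$ of algebraic curvature tensors.*

*Proof.* Choose $p_a$ and $\epsilon_a$ for $g$ by Lemma 1. For $\alpha,\beta\in T_x^*V$, let $P_\infty(\alpha,\beta)$ be the polynomial $P_G$ with $\lambda_a$ replaced by $X_a$ and with all brackets of vector fields evaluated at $x$. It depends only on the kernel $\sum\epsilon_ap_a\otimes p_a$. By Lemma 2 it is the limit of $P_{G_k}$ along the sequence (3.7). By (2.4) it is therefore a quadratic form in $\alpha\wedge\beta$. Hence so is
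$$
\mathcal T(\alpha,\beta)=\tfrac43\big(P_\infty(\alpha,\beta)-\mathcal R(\alpha,\beta,\beta,\alpha)\big).
$$

The algebraic curvature tensors form an irreducible representation of the general linear group. Their sectional forms are consequently spanned by the squares $(\alpha\wedge\beta)(y,z)^2$. By a partition of unity, $\mathcal T$ is a finite sum of terms $\varphi\,(\alpha\wedge\beta)(y,z)^2$, where $\varphi$ is a smooth function and $y,z$ are smooth vector fields. Such a term is bilinear in the symmetric tensors $\varphi\,y\otimes y$ and $z\otimes z$. Applying Lemma 1 to both, we obtain a finite sum
$$
\mathcal T(\alpha,\beta)=\sum_j\pm(\alpha\wedge\beta)(X_{p'_j},X_{p''_j})^2 . \tag{5.4}
$$

Add each $p'_j$ and each $p''_j$ to the family $p_a$ twice, once with each sign. This leaves the kernel unchanged, and so it leaves $g$ and $P_\infty$ unchanged. Equation (5.4) now has the form
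$$
\mathcal T(\alpha,\beta)=\sum_{a<b}q_{ab}\,(\alpha\wedge\beta)(X_a,X_b)^2
$$
with constant $q_{ab}$. Let $L$ be the size of the enlarged family.

The independence required in Lemma 3 is a Zariski-open condition on $L$-tuples in $su(n)$. It is satisfied by the generators of rotations in the planes $(0,a)$ of $\mathbb R^{L+1}$, so for $n>L$ it holds on a dense set. We may therefore choose $\lambda_a$ within $e^{-k}$ of $\lambda(p_a)$ which satisfy it.

For each large $k$, apply Lemma 3 and set $G_k=G_\delta$. Take $\delta$ so small that $G_\delta$ and its contravariant curvature tensor differ from their limits by $O(\hbar^\infty)$. The sequence is of finite type with limit $g$, so Theorem 1 applies to it.

Polarize the right-hand side of (5.1). The result is a finite combination, with coefficients independent of $k$, of tensors $w_1\otimes w_2\otimes w_3\otimes w_4$, where each $w_i$ is a bracket of at most three of the $\lambda_a$. Up to $O(\hbar^\infty)$, the left-hand side of (5.3) is the same combination of the products
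$$
[w_1,T(f_1)]\,[w_2,T(f_2)]\,[w_3,T(f_3)]\,[w_4,T(f_4)] .
$$
By (3.1) it has a complete expansion. By Lemma 2 its leading symbol is the polarization of $P_\infty-\frac34\mathcal T$, which is $\mathcal R$. If $\rho_x$ is applied to each of the four factors instead, one obtains the statement about $K_k$. ∎

Manifolds which are not symplectic can be reached by restriction. Embed a closed Riemannian manifold $W$ in a complex projective space $V$. On a tubular neighbourhood, use the metric defined by a metric connection in the normal bundle, and extend it to $V$. Then $W$ is totally geodesic. Extend functions from $W$ so that near $W$ they are constant along the normal fibres. By Theorem 4, the expectation values of the three quantities (2.2) in the states $\rho_x$, $x\in W$, converge to the metric, the Hessian and the curvature of $W$.

The calculi used here have more 1-forms than the de Rham calculus, and it is the contractions (2.2) which converge. This is why there is no conflict with the obstructions of Hawkins (2004). Theorem 3 concerns regular sequences and the curvature (4.1); we make no claim about metrics which violate (3.3). Nor have we found the least possible deficit on a manifold which is not an Einstein Hermitian symmetric space.

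Within these limits, the connection of a matrix geometry has the classical limit for every metric, while the limit of its curvature depends on the signature of the extra directions. If they are all positive, the curvature falls short by a definite amount. If they may be indefinite, the Riemann tensor can be recovered, but so can any other algebraic curvature tensor. A gravitational action built from the matrix curvature must therefore take these directions into account.
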